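\documentclass[reqno,twoside,12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{xnotation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\classP}{\mathcal{P}}
\newcommand{\ddt}{\frac{d}{dt}}
\numberwithin{equation}{section}

\title{\textbf{A short proof of the exponential, power, and logarithmic asymptotic expansions for forced dissipative differential equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

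\begin{abstract}
Cao and Hoang proved that the decaying solutions of a dissipative system $y'=-Ay+G(y)+f(t)$ inherit from the force $f$ an asymptotic expansion in exponential, power or iterated logarithmic functions. We give a short, self-contained proof of their theorem, including the uniqueness of the coefficients and the recursion they satisfy. The solution is compared directly with the partial sums of a formal solution through one weighted differential inequality. For power and logarithmic decay, this gives the remainder estimate of any order in one step. For exponential decay, it remains to choose one vector in each eigenspace of $A$, which is done by integration. The same argument proves the two theorems of Cao and Hoang with several secondary base functions. No Lipschitz condition on $G$ is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper goes back to the work of Foias and Saut \cite{FS87} on the Navier--Stokes equations with a potential force,
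\[
u_t+Au+B(u,u)=0.
\]
Here $A$ is the Stokes operator and $B$ is the bilinear convection term. They described the decay of a regular solution, to all orders, by a series
\begin{equation}\label{FS}
u(t)\sim\sum_{k=1}^\infty q_k(t)e^{-\mu_kt}
\end{equation}
with polynomial coefficients $q_k$ and rates $\mu_k\to\infty$.

Minea \cite{Minea} obtained \eqref{FS} for analytic ordinary differential equations (ODEs), and Shi \cite{Shi} for dissipative wave equations. Time-dependent forces were brought into the Navier--Stokes theory in \cite{HM,CaH1,CaH2}. Cao and Hoang \cite{CaH3} then treated ODE systems with a general nonlinearity and a force of exponential, power or logarithmic decay. Their main result is \cite[Theorem 4.10]{CaH3}, and its versions with more base functions are \cite[Theorems 5.6 and 5.8]{CaH3}. Later papers allow complex spectra and oscillating forces \cite{H1}, as well as non-smooth nonlinearities \cite{CaHK,H2}.

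The proof in \cite{CaH3} has three layers. The first is a group of approximation lemmas for linear ODEs, which in the power and logarithmic cases rest on the asymptotics of convolution integrals. The second is a theorem on the decay rate of the nonlinear solution. The third is an induction which, at every order, rescales the remainder and brings its equation to a form covered by the linear lemmas. The more general treatment in \cite{H1} is likewise built on linear approximation theorems and a preliminary decay estimate.

Our aim is to prove the three theorems of \cite{CaH3} from a single elementary estimate. We first fix the setting and then explain the idea.

\begin{xnotation}
The conventions below are in force in all sections.
\begin{itemize}
\item $\N=\{1,2,\ldots\}$ and $\Z_+=\{0,1,\ldots\}$. An empty sum is $0$ and an empty product is $1$.
\item Functions of $t$ need only be defined for large $t$, and relations between them are asserted for large $t$.
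\item The letter $C$ stands for positive constants independent of $t$. The relation $u=\bigo(h)$ means $|u|\le Ch$.
\item The iterated logarithms are $L_0(t)=t$ and $L_{m+1}(t)=\ln L_m(t)$ for $m\in\Z_+$.
\end{itemize}
\end{xnotation}

We study the system
\begin{equation}\label{sys}
y'=-Ay+G(y)+f(t)\quad\text{in }\R^n
\end{equation}
under three standing assumptions.

\begin{assumption}\label{asA}
The space $\R^n$ has a basis of eigenvectors of the matrix $A$, and the smallest eigenvalue $\lambda_1$ of $A$ is positive.
\end{assumption}

\begin{assumption}\label{asG}
For the map $G:\R^n\to\R^n$, there are $m$-linear maps $\mathcal G_m:(\R^n)^m\to\R^n$, $m\ge2$, with the following property. For every integer $M\ge2$ there is $\delta>0$ for which
\[
G(x)=P_M(x)+\bigo(|x|^{M+\delta})\ \text{ as }x\to0,\quad\text{where }P_M(x)=\sum_{m=2}^M\mathcal G_m(x,\ldots,x).
\]
\end{assumption}

\begin{assumption}\label{asy}
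The function $y$ is a $C^1$-solution of \eqref{sys} on a half-line $(T_0,\infty)$, and $\lim_{t\to\infty}y(t)=0$.
\end{assumption}

In \cite{CaH3}, $G$ is also required to be locally Lipschitz and $f$ to be continuous. We will not use these two conditions.

\begin{definition}\label{expdef}
Let $\psi(t)$ and $\phi(t)$ tend to infinity as $t\to\infty$, with $\phi=\bigo(\psi^\delta)$ for every $\delta>0$. They are called the primary and the secondary base function. Given numbers $0<\mu_1<\mu_2<\ldots$ tending to infinity and polynomials $p_k:\R\to\R^n$, the relation
\[
g\sim\sum_{k=1}^\infty p_k(\phi)\psi^{-\mu_k}
\]
means that, for every $N\in\N$,
\begin{equation}\label{rem}
g-\sum_{k=1}^Np_k(\phi)\psi^{-\mu_k}=\bigo(\psi^{-s})\quad\text{for some }s>\mu_N.
\end{equation}
\end{definition}

The model pairs $(\psi,\phi)$ are $(e^t,t)$, $(t,\ln t)$ and $(\ln t,\ln\ln t)$. The task is to pass from an expansion of $f$ to an expansion of $y$.

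Let $z$ be a partial sum of a formal series solution of \eqref{sys}. In \cite{CaH3}, the nonlinear error $G(y)-G(z)$ is a source term, which is bounded with the help of the estimate of the preceding order. We absorb it into the dissipation instead. Up to an arbitrarily high power of the \emph{known} function $|z|$, it is $o(1)|y-z|$, and no decay rate for $y$ is needed to see this. Moreover, multiplying $y-z$ by $\psi^s$ lowers the dissipation rate $\lambda_1$ only by $s\psi'/\psi$. If $\psi$ is $t$ or an iterated logarithm, this loss tends to zero however large $s$ is, so every order is reached directly. If $\psi=e^t$, the formal solution contains free constants. A short induction is kept in order to select them.

The paper is organized as follows. Section \ref{prelim} records two elementary facts about $G$ and $A$. Section \ref{estsec} contains the estimate just described, Theorem \ref{compare}. In Section \ref{onesec} we state and prove the main result, Theorem \ref{mainthm}. Section \ref{multisec} deduces the expansions with several secondary base functions, Theorems \ref{logthm} and \ref{mixthm}.

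We close with the origin of the ideas. Theorems \ref{mainthm}, \ref{logthm} and \ref{mixthm}, their recursions, and the uniqueness arguments are due to Cao and Hoang. Constructing a formal solution first and justifying it afterwards is a classical strategy, see Kuznetsov \cite{Kuz}. The closest method known to us is that of Kalyakin \cite{Kal}, who uses a Lyapunov function for the system linearized on a formal solution to prove the existence and stability of an exact solution with that expansion. Theorem \ref{compare} is an estimate of this kind, a weighted form of the principle of linearized stability \cite[Chapter 13]{CL}. The selection of the free constants as limits at infinity comes from Foias and Saut \cite{FS87}. Han and Hung \cite{HH} recently separated the formal construction from its verification in a related problem for the Liouville equation. Our contribution is to show that these simple devices suffice for the full results of \cite{CaH3}. No result of the cited works is used in the proofs.

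\section{Preliminaries}\label{prelim}

Neither the hypotheses nor the conclusions depend on the norm chosen on $\R^n$. We therefore fix a basis of eigenvectors of $A$ and take all coordinates in it. We use the inner product $\langle\cdot,\cdot\rangle$ that makes this basis orthonormal, and its norm $|\cdot|$. Then
\begin{equation}\label{coercive}
\langle Ax,x\rangle\ge\lambda_1|x|^2\quad\text{for all }x\in\R^n.
\end{equation}

Under Assumption \ref{asG}, the map $G$ need not have a small Lipschitz constant near the origin, even if it is locally Lipschitz. The next inequality is a sufficient substitute.

\begin{lemma}\label{Glem}
For every integer $M\ge2$ there is $C>0$ such that, for all $x,z$ near the origin,
\[
|G(x)-G(z)|\le C(|x|+|z|)|x-z|+C|z|^M.
\]
\end{lemma}
\begin{proof}
The derivative of the polynomial $P_M$ vanishes at $0$, so the mean value inequality gives $|P_M(x)-P_M(z)|\le C(|x|+|z|)|x-z|$. The values of $|G-P_M|$ at $x$ and $z$ add up to at most $C(|x|^M+|z|^M)$, hence to at most $C(|x-z|^M+|z|^M)$. Finally, $|x-z|^M\le(|x|+|z|)|x-z|$ when $|x|+|z|\le1$.
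\end{proof}

\begin{lemma}\label{polylem}
For every $\mu\in\R$ and every polynomial $p:\R\to\R^n$, the equation $q'+Aq-\mu q=p$ has a polynomial solution.
\end{lemma}
\begin{proof}
In each coordinate the equation has the scalar form $q'+\beta q=p$. If $\beta=0$, take an antiderivative of $p$. Otherwise take the finite sum $\sum_{i\ge0}(-1)^i\beta^{-i-1}p^{(i)}$.
\end{proof}

\section{The basic large-time estimate}\label{estsec}

The residual of an $\R^n$-valued $C^1$-function $z(t)$ in equation \eqref{sys} is
\[
R[z]=z'+Az-G(z)-f.
\]
The following theorem converts a bound for the residual into a bound for $y-z$.

\begin{theorem}\label{compare}
Let $\psi$ be a $C^1$-function with $\psi\to\infty$ and $\psi'/\psi\to\epsilon\in[0,\infty)$ as $t\to\infty$. Suppose $z=\bigo(\psi^{-a})$ and $R[z]=\bigo(\psi^{-s})$ for some $a,s>0$. Set $w=y-z$.
\begin{enumerate}[label={\rm(\roman*)}]
\item One has $|w'+Aw|\le C(|y|+|z|)|w|+C\psi^{-s}$.
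\item If $\epsilon s<\lambda_1$, then $w=\bigo(\psi^{-s})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both $y$ and $z$ tend to zero, and $w'+Aw=G(y)-G(z)-R[z]$. Thus (i) follows from Lemma \ref{Glem} with any $M\ge\max\{2,s/a\}$.

The function $W=\psi^sw$ satisfies $W'=-AW+s(\psi'/\psi)W+\psi^s(w'+Aw)$. By \eqref{coercive} and (i),
\[
\frac12\ddt|W|^2\le-\Big\{\lambda_1-s\frac{\psi'}{\psi}-C(|y|+|z|)\Big\}|W|^2+C|W|.
\]
The expression in braces tends to $\lambda_1-\epsilon s$. In case (ii), it therefore exceeds some $b>0$ on a half-line $[T,\infty)$. There, $|W|^2$ has a negative derivative whenever $|W|>C/b$. Hence $|W(t)|\le\max\{|W(T)|,C/b\}$ for $t\ge T$, which proves (ii).
\end{proof}

\section{Expansions with a single secondary base function}\label{onesec}

\begin{definition}\label{types}
In this section, the pair $(\psi,\phi)$ is of one of the following types.

Type 1: $\psi=e^t$ and $\phi=t$.

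Type 2: $\psi=t$ and $\phi=\ln t$.

Type 3: $\psi=L_{m_*}$ and $\phi=L_{n_*}$, where $1\le m_*<n_*$.
\end{definition}

The limit $\epsilon$ of $\psi'/\psi$ equals $1$ for Type 1, and $0$ for Types 2 and 3.

\begin{assumption}\label{asf}
The force has an expansion
\begin{equation}\label{fexp}
f\sim\sum_{k=1}^\infty p_k(\phi)\psi^{-\mu_k}
\end{equation}
as in Definition \ref{expdef}, and the set $\mathcal S=\{\mu_k:k\in\N\}$ is closed under addition. For Type 1, every eigenvalue of $A$ lies in $\mathcal S$. For Type 2, $\mathcal S+1\subset\mathcal S$.
\end{assumption}

We can now state the main result.

\begin{theorem}[{Cao--Hoang \cite[Theorem 4.10]{CaH3}}]\label{mainthm}
Under Assumption \ref{asf}, there is exactly one sequence of polynomials $q_k:\R\to\R^n$ for which
\begin{equation}\label{yexp}
y\sim\sum_{k=1}^\infty q_k(\phi)\psi^{-\mu_k}.
\end{equation}
For every $k\in\N$, these polynomials satisfy
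\begin{equation}\label{rec}
Aq_k+\epsilon(q_k'-\mu_kq_k)=Q_k+p_k+\chi_k\quad\text{on }\R,
\end{equation}
where
\begin{equation}\label{Qdef}
Q_k=\sum_{m\ge2}\ \sum_{\mu_{j_1}+\ldots+\mu_{j_m}=\mu_k}\mathcal G_m(q_{j_1},\ldots,q_{j_m})
\end{equation}
and
\[
\chi_k=\begin{cases}
\mu_\ell q_\ell-q_\ell'&\text{for Type 2, if $\mu_k=\mu_\ell+1$ for some $\ell$},\\
0&\text{in all other cases}.
\end{cases}
\]
\end{theorem}

Two comments prepare the proof.
\begin{enumerate}[label={\rm(\alph*)}]
\item In \eqref{Qdef}, one has $m\le\mu_k/\mu_1$ and $j_1,\ldots,j_m<k$. Likewise, $\ell<k$ in the definition of $\chi_k$. So the right-hand side of \eqref{rec} is a polynomial determined by $p_k$ and $q_1,\ldots,q_{k-1}$. For $k=1$ it is $p_1$.

\item We write $u=\bigo_k$ if $u=\bigo(\psi^{-s})$ for every $s\in(0,\mu_k)$. Then
\begin{equation}\label{term}
q(\phi)\psi^{-\mu_j}=\bigo_k\quad\text{for every polynomial $q$ and all }j\ge k.
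\end{equation}
Using \eqref{fexp} with $N+1$ terms, and \eqref{term} for the last of them, we get
\begin{equation}\label{fN}
f=\sum_{k=1}^Np_k(\phi)\psi^{-\mu_k}+\bigo_{N+1}\quad\text{for all }N\in\Z_+.
\end{equation}
\end{enumerate}

The next lemma says that \eqref{rec} is the condition for the series in \eqref{yexp} to solve \eqref{sys} formally. It does not involve the solution $y$.

\begin{lemma}\label{formal}
Let $N\in\Z_+$, and let polynomials $q_1,\ldots,q_N$ satisfy \eqref{rec} for $k\le N$. Then
\begin{equation}\label{zN}
z_N=\sum_{k=1}^Nq_k(\phi)\psi^{-\mu_k}
\end{equation}
satisfies $z_N=\bigo_1$ and $R[z_N]=\bigo_{N+1}$.
\end{lemma}
\begin{proof}
By \eqref{term}, $z_N=\bigo_1$. Choose $M\ge2$ with $M\mu_1\ge\mu_{N+1}$, so that $G(z_N)=P_M(z_N)+\bigo_{N+1}$. By multilinearity, $P_M(z_N)$ is the sum of the terms
\[
\mathcal G_m(q_{j_1},\ldots,q_{j_m})(\phi)\,\psi^{-(\mu_{j_1}+\ldots+\mu_{j_m})},\qquad 2\le m\le M,\quad 1\le j_1,\ldots,j_m\le N.
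\]
Each sum $\mu_{j_1}+\ldots+\mu_{j_m}$ is some $\mu_k$. The terms with $k>N$ are $\bigo_{N+1}$ by \eqref{term}. For $k\le N$, every term of \eqref{Qdef} is present, by comment (a). Thus
\begin{equation}\label{GN}
G(z_N)=\sum_{k=1}^NQ_k(\phi)\psi^{-\mu_k}+\bigo_{N+1}.
\end{equation}
Next,
\[
\ddt\big[q_\ell(\phi)\psi^{-\mu_\ell}\big]=
\begin{cases}
(q_\ell'-\mu_\ell q_\ell)(\phi)\,\psi^{-\mu_\ell}&\text{for Type 1},\\
(q_\ell'-\mu_\ell q_\ell)(\phi)\,\psi^{-\mu_\ell-1}&\text{for Type 2},\\
\bigo(t^{-1/2})&\text{for Type 3, since }\phi',\psi'=\bigo(t^{-1}).
\end{cases}
\]
For Type 2 we have $\mu_\ell+1\in\mathcal S$, and for Type 3 we have $t^{-1/2}=\bigo_{N+1}$. So in all cases
\begin{equation}\label{DN}
z_N'=\sum_{k=1}^N\big[\epsilon(q_k'-\mu_kq_k)-\chi_k\big](\phi)\,\psi^{-\mu_k}+\bigo_{N+1}.
\end{equation}
Substitute \eqref{fN}--\eqref{DN} into $R[z_N]$. The sums cancel by \eqref{rec}.
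\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose two sequences satisfying \eqref{yexp} agree below the index $k$, and let $h$ be the difference of their $k$-th polynomials. By \eqref{rem} with $N=k$, we have $h(\phi(t))\to0$. Since $\phi\to\infty$, this forces $h=0$. Uniqueness follows.

It remains to find a sequence of polynomials that solves \eqref{rec} and satisfies
\begin{equation}\label{goal}
y-z_N=\bigo_{N+1}
\end{equation}
for all $N\in\Z_+$.

\medskip
\textbf{Types 2 and 3.} Here $\epsilon=0$, so \eqref{rec} defines the polynomials $q_k=A^{-1}(Q_k+p_k+\chi_k)$. By Lemma \ref{formal}, Theorem \ref{compare}(ii) applies to $z=z_N$ with every $s\in(0,\mu_{N+1})$. This is \eqref{goal}.

\medskip
\textbf{Type 1, first step.} Since $\lambda_1\in\mathcal S$, we have $\mu_1\le\lambda_1$. So Theorem \ref{compare}(ii) applies in the same way to $z_0=0$ with every $s\in(0,\mu_1)$. It gives $y=\bigo_1$, which is \eqref{goal} for $N=0$.

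\medskip
\textbf{Type 1, induction step.} Let $N\ge1$. Suppose $q_1,\ldots,q_{N-1}$ solve \eqref{rec} and $y-z_{N-1}=\bigo_N$. By Lemma \ref{polylem}, equation \eqref{rec} with $k=N$ has a polynomial solution. Let $q_N$ be any one of them. Then $w=y-z_N$ is $\bigo_N$ by \eqref{term}.

The number $\mu_1+\mu_N$ lies in $\mathcal S$ and exceeds $\mu_N$, so it is at least $\mu_{N+1}$. Hence $(|y|+|z_N|)|w|=\bigo_{N+1}$. Lemma \ref{formal} and Theorem \ref{compare}(i) now give $w'+Aw=\bigo_{N+1}$. In other words, a coordinate $u$ of $w$, corresponding to an eigenvalue $\lambda$, satisfies
\[
(e^{\lambda t}u)'=\bigo(e^{(\lambda-s)t})\quad\text{for all }s\in(\mu_N,\mu_{N+1}).
\]
Because $\lambda\in\mathcal S$, there are two possibilities.
\begin{itemize}
\item If $\lambda\ge\mu_{N+1}$, integration from a fixed time to $t$ gives $u=\bigo_{N+1}$.
\item If $\lambda\le\mu_N$, then $e^{\lambda t}u$ has a finite limit $c$, and integration from $t$ to $\infty$ gives $u=ce^{-\lambda t}+\bigo_{N+1}$. When $\lambda<\mu_N$, we have $c=0$ since $u=\bigo_N$.
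\end{itemize}
Therefore $w=\xi e^{-\mu_Nt}+\bigo_{N+1}$ for a vector $\xi$, possibly zero, with $A\xi=\mu_N\xi$. Replace $q_N$ by $q_N+\xi$. Then \eqref{rec} still holds for $k\le N$, and \eqref{goal} holds as well. The earlier polynomials are unchanged, so the induction produces the required sequence.
\end{proof}

\begin{remark}
Let us set this argument beside the earlier ones.
\begin{enumerate}[label={\rm(\alph*)}]
\item The decay theory in \cite[Section 3]{CaH3} is not needed for Types 2 and 3. For Type 1, its role is taken by the case $z=0$ of Theorem \ref{compare}.

\item For Types 2 and 3 there is no induction on the remainder, and no integral is estimated. The integral asymptotics and linear approximations in \cite[Lemmas 2.5, 2.6, 2.9 and Corollary 2.10]{CaH3} have no counterpart here.

\item For Type 1, the $N$-th term is subtracted before the remainder is examined. The equation for $w$ then has no polynomial source, and only the vector $\xi$ is extracted from the solution. The two integrations above are what is left of the analysis in \cite[Lemmas 2.1 and 2.2]{CaH3}.
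\end{enumerate}
\end{remark}

\section{Expansions with several secondary base functions}\label{multisec}

Theorem \ref{compare} does not depend on the form of $z$. To enlarge the class of coefficients, we only have to differentiate the new terms.

\begin{definition}\label{multidef}
For $r\in\N$, let $\classP(r)$ consist of the finite sums
\[
q(\zeta)=\sum_\alpha c_\alpha\zeta_1^{\alpha_1}\cdots\zeta_r^{\alpha_r},\qquad\zeta\in(0,\infty)^r,
\]
with $\alpha\in\R^r$ and $c_\alpha\in\R^n$. We regard $\classP(r)$ as a subspace of $\classP(r+1)$. Fix $m_*\in\Z_+$, and put
\[
\psi=L_{m_*},\qquad q(\phi)=q(L_{m_*+1},\ldots,L_{m_*+r})\quad\text{for }q\in\classP(r).
\]
With this notation, expansions with coefficients in these classes are again defined by \eqref{rem}.
\end{definition}

We have $q(\phi)=\bigo(\psi^\delta)$ for all $\delta>0$. If $q\ne0$, then $q(\phi)$ is dominated by its nonzero term with the lexicographically largest $\alpha$, so it is not $\bigo(\psi^{-\delta})$ for any $\delta>0$. As in Section \ref{onesec}, the coefficients of an expansion are therefore unique.

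\begin{assumption}\label{asmulti}
The expansion \eqref{fexp} holds in the sense of Definition \ref{multidef}, with $p_k\in\classP(n_k)$ for integers $1\le n_1\le n_2\le\ldots$, and $\mathcal S=\{\mu_k:k\in\N\}$ is closed under addition.
\end{assumption}

Given any $q_k\in\classP(n_k)$, define $Q_k$ by \eqref{Qdef} and $z_N$ by \eqref{zN}. Each space $\classP(r)$ is preserved by $A^{-1}$, by the maps $\mathcal G_m$, by partial differentiation, and by multiplication by powers of $\zeta_1,\ldots,\zeta_r$. The bound on $q(\phi)$ shows that \eqref{term} holds for $q\in\classP(r)$. The relations $z_N=\bigo_1$, \eqref{fN} and \eqref{GN} used the polynomial form of the coefficients only through \eqref{term}, so they remain true. Finally, $\psi'/\psi\to0$.

\subsection{Logarithmic primary base function}

\begin{theorem}[{Cao--Hoang \cite[Theorem 5.6]{CaH3}}]\label{logthm}
Let Assumption \ref{asmulti} hold with $m_*\ge1$. Then the recursion $q_k=A^{-1}(Q_k+p_k)$ defines functions $q_k\in\classP(n_k)$, and $y$ has the expansion \eqref{yexp}.
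\end{theorem}
\begin{proof}
The closure properties above and the monotonicity of $n_k$ give $q_k\in\classP(n_k)$. The derivative $z_N'$ is $t^{-1}$ times a finite linear combination of products of powers of $L_1,L_2,\ldots$. Hence $z_N'=\bigo(t^{-1/2})=\bigo_{N+1}$. With \eqref{fN}, \eqref{GN} and the recursion, this yields $R[z_N]=\bigo_{N+1}$. Theorem \ref{compare}(ii), with $\epsilon=0$, gives $y-z_N=\bigo_{N+1}$ for every $N$.
\end{proof}

\subsection{Power primary base function}

\begin{theorem}[{Cao--Hoang \cite[Theorem 5.8]{CaH3}}]\label{mixthm}
Let Assumption \ref{asmulti} hold with $m_*=0$, and suppose $\mathcal S+1\subset\mathcal S$. Define $q_k=A^{-1}(Q_k+p_k+\chi_k)$, where
\[
\chi_k=\mu_\ell q_\ell-\sum_{j=1}^{n_\ell}\frac1{\zeta_1\cdots\zeta_{j-1}}\frac{\partial q_\ell}{\partial\zeta_j}\quad\text{if }\mu_k=\mu_\ell+1,
\]
and $\chi_k=0$ if there is no such $\ell$. Then $q_k,\chi_k\in\classP(n_k)$, and $y$ has the expansion \eqref{yexp}.
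\end{theorem}
\begin{proof}
Membership in $\classP(n_k)$ follows as before. Since $L_j'=(tL_1\cdots L_{j-1})^{-1}$, the chain rule gives
\[
\ddt\big[q_\ell(\phi)t^{-\mu_\ell}\big]=-\chi_k(\phi)t^{-\mu_k},\quad\text{where }\mu_k=\mu_\ell+1.
\]
So \eqref{DN} holds with $\epsilon=0$ and the present $\chi_k$. With \eqref{fN}, \eqref{GN} and the recursion, it yields $R[z_N]=\bigo_{N+1}$. Theorem \ref{compare}(ii) gives $y-z_N=\bigo_{N+1}$ for every $N$.
\end{proof}

\end{document}
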